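\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage, amsmath, amsfonts, amsthm}
\usepackage[boxruled,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\tick}{\textsc{Tick}}

\title{A Short Proof that Private Public Information Suffices\\ for Sequential Resource Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Players who take turns choosing among shared resources can waste almost all of the available value if they cannot tell which resources are crowded. Blum, Morgenstern, Sharma and Smith showed that differentially private public counters are enough to bring greedy players within a polylogarithmic factor of the optimal social welfare. Their proof uses two counter constructions, three ways of post-processing a counter, and a reduction to online matching.

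We give a proof of about one page that uses no outside result. Each resource has a counter that ticks once for every few users. Welfare is bounded by one chain of inequalities, and privacy follows by adding $1$ to two of the random coins. For $n$ players and $m$ resources, the competitive ratio is at most $\frac4\eps\ln\frac{2nm}{\delta}+4$ on every outcome of the coins. The original bound is a minimum of two terms, and ours improves the first by a factor of $\log n$. We obtain the second with high probability for all parameters, and on every outcome of the coins whenever any mechanism can do so. For extremely small $\delta$, we show that none can.
\end{abstract}

\section{Introduction}
A regulator who sees everyone's investments could help later investors by reporting how crowded each opportunity has become, but an exact report would expose those who went earlier. \citet{BMSS} modelled this conflict as a sequential game, and proved that a differentially private report can still secure good social welfare. They first build private estimates that are close to the true counts, and then argue that close estimates lead to good play.

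In this note, we show that the estimates need not be close. It is enough that a counter never runs ahead of the truth, and never stays at one value while many players use the resource. Such a counter is much easier to build and to analyze than an accurate one, and it also gives a better bound. We begin by recalling the model of~\cite{BMSS}.

\subsection{Game Model}
A \emph{resource-sharing game} $g$ has $m$ resources and $n$ players, numbered in order of arrival. Player $i$ chooses one resource $r_i$ from a nonempty private set $A_i$. Resource $r$ has a non-increasing value curve $V_r:\{0,1,2,\ldots\}\to[0,\infty)$. Writing $x_{i,r}$ for the number of players before $i$ who chose $r$, the utility of player $i$ is $V_{r_i}(x_{i,r_i})$.

We call the pair $(r,k)$ a \emph{copy} of $r$, with value $V_r(k)$, and say that player $i$ \emph{takes} the copy $(r_i,x_{i,r_i})$. The copies of a resource are thus taken in the order $k=0,1,2,\ldots$. The social welfare $SW$ is the total value of the copies taken. The optimum $OPT$ is the largest total value obtainable by giving the players distinct copies, with player $i$ receiving a copy of a resource in $A_i$.

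\paragraph{Illustrative Example}
Suppose everyone can choose between $r$, which pays $1$ to its first user and nothing afterwards, and $s$, which always pays $1/2$. If $r$ appears unused throughout, everyone chooses it, and the welfare is $1$ instead of $(n+1)/2$. Now suppose that a resource with $x$ users is reported to have $\lfloor x/K\rfloor$. This report can be wrong by nearly $n$. Yet at most $K$ players are drawn to $r$, and one of them really does collect the value that all of them expected.

\subsection{Information Model}
Before player $i$ moves, a mechanism publicly announces a vector $y_i=(y_{i,1},\ldots,y_{i,m})$ of \emph{counters}. It computes them from the earlier actions and its own random coins. The counters are nonnegative integers, since that is where the value curves are defined; any rounding is regarded as part of the mechanism.

\subsection{Players' Behavior}
A \emph{greedy} player $i$ chooses a resource $r\in A_i$ that maximizes $V_r(y_{i,r})$, breaking ties arbitrarily. Greedy play has \emph{competitive ratio} at most $C$ if $OPT\le C\cdot SW$. As in~\cite{BMSS}, such a guarantee may hold on every outcome of the coins or with a stated probability, and we always say which.

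\subsection{Statement of Main Results}
The main theorem of \citet[Theorem~5]{BMSS} asserts that there is an $(\eps,\delta)$-differentially private mechanism under which greedy play has competitive ratio $O(\min\{B_1,B_2\})$ in every game, where\footnote{In asymptotic statements we assume $n\ge2$ and $\eps\le1$, and read $\log\log(1/\delta)$ as at least $1$. Statement numbers for~\cite{BMSS} refer to the arXiv version.}
\[
B_1=\frac{(\log n)\log(nm/\delta)}{\eps},\qquad B_2=\frac{m\log n\,\log\log(1/\delta)}{\eps}.
\]
We prove a ratio of $O(\log(nm/\delta)/\eps)$ on every outcome of the coins. The same proof gives $O(\log(nm)/\eps)$ with high probability, even for $\delta=0$ (Theorem~\ref{thm:main}). The latter bound is $O(\min\{B_1,B_2\})$ for all parameters. On the way we recover the $O(\alpha\beta)$ bound of \cite[Theorem~4]{BMSS} for arbitrary underestimating counters (Theorem~\ref{thm:greedy}).

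One qualification is necessary. If the term $B_2$ is required to hold on every outcome of the coins \emph{and} for arbitrarily small $\delta$, then the original statement is false (Proposition~\ref{prop:lower}). Our mechanism meets that requirement for all $\delta\ge n^{-m}$, and more generally for all parameters at which any mechanism meets it (Corollary~\ref{cor:original}).

\subsection{Related Work}
The only earlier proof we know is that of \citet{BMSS}. For $B_1$ it uses the binary tree counter of \citet{DNPR} and \citet{CSS}, with a tail bound for sums of Laplace variables. For $B_2$ it uses a counter called FTSum, which raises flags at geometrically spaced thresholds and then hands over to the tree. The output is modified to remove the failure probability, to be monotone, and to underestimate. Greedy play is then identified with a greedy matching in an auxiliary graph. We need none of these steps, and no composition theorem. We do keep their idea of comparing the value a player expects with the values actually collected, by grouping the users of a resource~\cite[Lemma~1]{BMSS}. We merge it with the standard charging argument for greedy matching (see~\cite{KVV,AGKM}).

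Our counter is a variant of the private partition of \citet{DNRR}, which restarts the sparse vector technique~\cite{DNRRV,HR} each time a threshold is crossed, so that one input affects only one segment of the stream. To count accurately, they pass the segments to a tree counter. We announce only the number of segments. Proving privacy by shifting the noise is the usual approach to the sparse vector technique, and \citet{Ding} observed that it works with one-sided geometric noise. Truncating noise at the cost of $\delta$ is also standard (see~\cite{Geng}). Our contribution is to notice that the number of segments is all that greedy players need, and to give a direct proof that covers all resources and adaptive strategies at once.

Accurate private counting remains an active subject, with recent lower bounds in~\cite{CLNSS,BDL} and mechanisms with relative error in~\cite{LWY}. These works ask for estimates close to the true count, which our counter does not provide.

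\section{Privacy-preserving public counters}
A \emph{strategy} $d_i$ maps the announcements $y_1,\ldots,y_i$ to a resource in $A_i$. A profile $d=(d_1,\ldots,d_n)$ and the mechanism's coins together determine the \emph{transcript} $Y=(y_1,\ldots,y_n)$. We use the privacy notion of~\cite[Definition~1]{BMSS}, in which strategies are arbitrary and later players may react to any change in the announcements.

\begin{definition}
A mechanism is \emph{$(\eps,\delta)$-private} if, whenever two profiles $d,d'$ differ in the strategy of one player, their transcripts $Y,Y'$ satisfy $\prob[Y\in S]\le e^\eps\,\prob[Y'\in S]+\delta$ for every set $S$.
\end{definition}

The only accuracy we ask for is the following.

\begin{definition}
Let $K$ be a positive integer. The counters in a run of the game are \emph{$K$-coarse} if $\lfloor x_{i,r}/K\rfloor\le y_{i,r}\le x_{i,r}$ for all $i$ and $r$.
\end{definition}

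In~\cite{BMSS}, counters are called \emph{$(\alpha,\beta)$-underestimators} if $x_{i,r}/\alpha-\beta\le y_{i,r}\le x_{i,r}$ always holds. The next observation serves only to compare the two notions.

\begin{obs}\label{obs:under}
An $(\alpha,\beta)$-underestimator is $K$-coarse for $K=\lceil\alpha(\beta+1)\rceil$.
\end{obs}
\begin{proof}
Let $j=\lfloor x_{i,r}/K\rfloor$. If $j=0$ then $y_{i,r}\ge j$ trivially. Otherwise $y_{i,r}\ge j(\beta+1)-\beta\ge j$.
\end{proof}

\section{Resource Sharing}

\subsection{Coarse counters and Greedy Strategy}

\begin{theorem}\label{thm:greedy}
In any run with greedy players and $K$-coarse counters, $OPT\le(K+1)\,SW$. In particular, $(\alpha,\beta)$-underestimators with $\alpha,\beta\ge1$ give competitive ratio $O(\alpha\beta)$.
\end{theorem}
\begin{proof}
Fix an optimal assignment. Those of its copies that are taken in the run, by anyone, are worth at most $SW$ in total. Consider a player $i$ whose optimal copy $(s,k)$ is never taken, and let $r=r_i$ be her actual choice. Then $k\ge x_{i,s}\ge y_{i,s}$, so
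\[
V_s(k)\;\le\;V_s(y_{i,s})\;\le\;V_r(y_{i,r})\;\le\;V_r\bigl(\lfloor x_{i,r}/K\rfloor\bigr),
\]
where the middle inequality holds because she is greedy. Charge $V_s(k)$ to the copy $(r,\lfloor x_{i,r}/K\rfloor)$. That copy is taken, since it comes no later than her own. Different users of $r$ have different values of $x_{i,r}$, so each copy is charged at most $K$ times. Hence the optimal copies that are never taken are worth at most $K\cdot SW$. The second claim follows from Observation~\ref{obs:under}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\eps>0$ and $\delta,\gamma\in(0,1)$.
\begin{enumerate}
\item[(a)] There is an $(\eps,\delta)$-private mechanism under which, in every game and on every outcome of the coins, greedy play has competitive ratio at most
\[
\min\Bigl\{n+1,\ \frac4\eps\ln\frac{2nm}{\delta}+4\Bigr\}.
\]
\item[(b)] There is an $(\eps,0)$-private mechanism under which, in every game, greedy play has competitive ratio at most $\frac4\eps\ln\frac{2nm}{\gamma}+4$ with probability at least $1-\gamma$.
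\end{enumerate}
\end{theorem}
\begin{proof}
In Section~\ref{sec:counters} we construct $(\eps,\delta)$-private counters that are always $(2L+1)$-coarse, where $L=\lceil\frac2\eps\ln\frac{2nm}{\delta}\rceil$ (Lemmas~\ref{lem:coarse} and~\ref{lem:private}). They are also $n$-coarse, because $x_{i,r}<n$. Theorem~\ref{thm:greedy} now gives (a). Part (b) follows in the same way from Corollary~\ref{cor:pure}.
\end{proof}

\subsection{Comparison with the original bound}
The following proposition is not used in the proof of Theorem~\ref{thm:main}. It shows that a guarantee for every outcome of the coins must depend on $\delta$ as in part (a). Its proof is in Appendix~\ref{app:lower}.

\begin{prop}\label{prop:lower}
Let $m\ge2$. If an $(\eps,\delta)$-private mechanism gives greedy play competitive ratio at most $C$ with probability $1$ in every game, then $C\ge\frac12\min\bigl\{n,\frac1\eps\ln\frac1{n\delta}\bigr\}$.
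\end{prop}

For example, with $m=2$, $\eps=1$ and $\delta=e^{-n}/n$, every mechanism has $C\ge n/2$, whereas $B_2=O(\log^2n)$.\footnote{The discrepancy arises in \cite[Corollary~2]{BMSS}. Lemma~3 there gives FTSum additive error $\tilde O(m\log(n/\gamma)/\eps)$ with failure probability $\gamma$. Absorbing $\gamma$ into $\delta$ yields $\tilde O(m\log(n/\delta)/\eps)$, not $B_2$. Theorem~\ref{thm:main}(a) implies this corrected bound for all parameters.} Apart from such impossible cases, Theorem~\ref{thm:main} contains the original theorem under either kind of guarantee.

\begin{corollary}\label{cor:original}
\begin{enumerate}
\item[(i)] For all parameters and any constant $c\ge1$, some $(\eps,\delta)$-private mechanism has ratio $O(\min\{B_1,B_2\})$ with probability at least $1-(nm)^{-c}$, and hence also for expected welfare.
\item[(ii)] On every outcome of the coins, the mechanism of Theorem~\ref{thm:main}(a) has ratio $O(B_1)$. It also has ratio $O(B_2)$ if $\delta\ge n^{-m}$, and more generally whenever some $(\eps,\delta)$-private mechanism has ratio $O(B_2)$ in every game on every outcome of its coins.
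\end{enumerate}
\end{corollary}
\begin{proof}
Note that $nm\le n^m$. Part (i) is then Theorem~\ref{thm:main}(b) with $\gamma=(nm)^{-c}$, and all but the last claim of (ii) can be read off from Theorem~\ref{thm:main}(a). For the last claim, the case $m=1$ is trivial. If $m\ge2$ and some mechanism always achieves ratio $C$, then by Proposition~\ref{prop:lower} our ratio is at most
\[
4\min\Bigl\{n,\frac1\eps\ln\frac1{n\delta}\Bigr\}+\frac4\eps\ln(2n^2m)+4\;\le\;8C+O(B_2).\qedhere
\]
\end{proof}

\section{Private Counter Vectors that Tick Slowly}\label{sec:counters}
Our mechanism, \tick\ (Algorithm~\ref{alg:tick}), keeps a hidden \emph{budget} $h_r$ for each resource, and each user of $r$ lowers it by one. After every move, each resource tests its budget against a fresh coin. If the coin is larger, the resource \emph{ticks}: its counter goes up by one and its budget is drawn anew.

Let $L=\lceil\frac2\eps\ln\frac{2nm}{\delta}\rceil$. For each resource $r$ there are \emph{budget coins} $\rho_{r,0},\ldots,\rho_{r,n-1}$ and \emph{test coins} $\nu_{r,1},\ldots,\nu_{r,n-1}$, making fewer than $2nm$ coins in all. They are independent, and each takes the value $k\in\{0,\ldots,L\}$ with probability proportional to $e^{-\eps k/2}$.

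\begin{algorithm}[ht]
\caption{\tick}\label{alg:tick}
$c_r\gets0$ and $h_r\gets L+\rho_{r,0}$ for every resource $r$\;
\textbf{Announce} $y_1=(c_1,\ldots,c_m)$\;
\For{rounds $t=1$ \KwTo $n-1$}{
  Observe the choice $r_t$ of player $t$, and set $h_{r_t}\gets h_{r_t}-1$\;
  \For{every resource $r$ with $\nu_{r,t}>h_r$}{
    $c_r\gets c_r+1$, and then $h_r\gets L+\rho_{r,c_r}$\;
  }
  \textbf{Announce} $y_{t+1}=(c_1,\ldots,c_m)$\;
}
\end{algorithm}

The ticks of $r$ cut the rounds into \emph{phases} of $r$. Each phase ends with a round in which $r$ ticks, except that the last may be unfinished.

\begin{lemma}\label{lem:coarse}
The counters of \tick\ are always $K$-coarse for $K=2L+1$.
\end{lemma}
\begin{proof}
A phase starts with a budget in $[L,2L]$, and test coins lie in $[0,L]$. So $r$ cannot tick until it has had a user in the current phase, and must tick as soon as it has had $K$. When player $i$ arrives, there are $y_{i,r}$ finished phases with between $1$ and $K$ users each, and the current phase has had fewer than $K$. Thus $y_{i,r}\le x_{i,r}<K(y_{i,r}+1)$.
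\end{proof}

\begin{lemma}\label{lem:private}
\tick\ is $(\eps,\delta)$-private.
\end{lemma}
\begin{proof}
Let $d,d'$ differ in the strategy of player $i$. We may assume $i<n$, since the last action affects no announcement. Write $Y(\omega)$ and $Y'(\omega)$ for the two transcripts when the coins are $\omega$. Call $\omega$ \emph{good} if no coin equals $L$. This fails with probability at most $2nm\,e^{-\eps L/2}\le\delta$.

Given a good $\omega$, let $r$ and $s$ be the resources that $d_i$ and $d_i'$ choose on seeing the first $i$ announcements of $Y(\omega)$. If $r=s$, put $\omega'=\omega$. Otherwise form $\omega'$ by adding $1$ to each of the following coins, where phases are those of $Y(\omega)$:
\begin{itemize}
\item the budget coin that starts the phase of $s$ containing round $i$;
\item the test coin that ends the phase of $r$ containing round $i$, if that phase finishes.
\end{itemize}

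We claim that $Y'(\omega')=Y(\omega)$. This is clear if $r=s$. Otherwise, compare the old run $(d,\omega)$ with the new run $(d',\omega')$ by induction on the rounds. As long as the announcements agree, the only action that differs is that player $i$ chooses $s$ instead of $r$. So the only tests that can differ are those of the two phases above.
\begin{itemize}
\item In the phase of $s$, the new budget is larger by one before round $i$. The old tests in those rounds failed, so the new ones fail too. In round $i$ the extra user removes the difference, and from then on the tests are identical.
\item In the phase of $r$, the tests are identical before round $i$, and from round $i$ on the new budget is larger by one. Tests that failed still fail. The test that ended the phase still succeeds, because its coin is also larger by one. Both runs then draw the same new budget.
\end{itemize}
This proves the claim.

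Which coins were raised is determined by the transcript $Y(\omega)=Y'(\omega')$. Hence $\omega$ can be recovered from $\omega'$, and the map $\omega\mapsto\omega'$ is injective. At most two coins were raised, so $\prob[\omega]\le e^\eps\,\prob[\omega']$. For any set $S$, therefore,
\[
\prob[Y\in S]\;\le\;\delta+\sum_{\omega\text{ good},\ Y(\omega)\in S}e^\eps\,\prob[\omega']\;\le\;\delta+e^\eps\,\prob[Y'\in S].\qedhere
\]
\end{proof}

\paragraph{Pure Privacy}
The term $\delta$ appeared only because a coin equal to $L$ cannot be raised. Removing the cap moves this failure probability from privacy to welfare.

\begin{corollary}\label{cor:pure}
Run \tick\ with $L=\lceil\frac2\eps\ln\frac{2nm}{\gamma}\rceil$ and with coins that take each integer value $k\ge0$ with probability proportional to $e^{-\eps k/2}$. This mechanism is $(\eps,0)$-private, and its counters are $(2L+1)$-coarse with probability at least $1-\gamma$.
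\end{corollary}
\begin{proof}
The proof of Lemma~\ref{lem:private} applies with every $\omega$ regarded as good. The proof of Lemma~\ref{lem:coarse} applies unless some coin exceeds $L$, which has probability at most $2nm\,e^{-\eps L/2}\le\gamma$.
\end{proof}

\section{Discussion and Open Problems}
Greedy players need to learn promptly that an advertised value is gone, but they do not need to know how far the resource has declined since. This is why so crude a counter suffices. \tick\ does not replace accurate counters in the other settings of~\cite{BMSS}, such as undominated strategies or machine scheduling, where the bounds are more sensitive to multiplicative error.

For $m\ge2$ and $\delta\le1/(n^2m)$, Proposition~\ref{prop:lower} shows that Theorem~\ref{thm:main}(a) is optimal up to a constant factor. We have not determined the best ratio for expected welfare. It would be interesting to know whether the lower bound of \citet{CLNSS} for monitoring a threshold extends to show that the factor $\log n$ in Theorem~\ref{thm:main}(b) is needed there as well.

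\appendix
\section{Greedy play with worst-case coins: Lower bound}\label{app:lower}
The proof applies the standard group privacy argument to the example from the introduction. Recall that one mechanism must serve all games, and that it sees only the players' actions.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k=\min\{n,\lfloor\frac1\eps\ln\frac1{n\delta}\rfloor\}$. It suffices to show $C\ge(k+1)/2$, and since $C\ge1$ we may assume $k\ge1$. We use two resources $r$ and $s$, with $V_r(0)=1$ and $V_r(j)=0$ for $j\ge1$. Let $E$ be the event that $y_{t,r}=0$ for all $t\le k$. Its probability does not depend on the strategies of the players after $k$.

First, $E$ has probability $1$ when the first $k$ players always choose $s$. Otherwise some player $t\le k$, all of whose predecessors choose $s$, sees $y_{t,r}\ge1$ with positive probability. Consider the game in which $A_t=\{r,s\}$, all other players have only $s$, and $V_s$ is a constant $\eta$ with $0<\eta<1/(nC)$. With positive probability, greedy player $t$ chooses $s$. Then $SW=n\eta<1/C$ while $OPT\ge1$, a contradiction.

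Now consider the game in which $V_s$ is the constant $1/2$, the first $k$ players have $\{r,s\}$, and the rest have only $r$. Suppose $E$ had probability $0$ under greedy play. Switch the first $k$ players, one at a time, to the strategy of always choosing $s$. Applying privacy at each switch gives
\[
1\;\le\;\delta\bigl(1+e^\eps+\cdots+e^{(k-1)\eps}\bigr)\;<\;n\delta e^{k\eps}\;\le\;1,
\]
which is impossible. So $E$ has positive probability under greedy play. On $E$ every player chooses $r$, and $SW=1$. Sending players $2,\ldots,k$ to $s$ instead shows that $OPT\ge(k+1)/2$.
\end{proof}

\end{document}
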